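# Involution bands need not be finitely based

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every variety of bands is finitely based, and these varieties form a countable distributive lattice. We show that all three properties fail for bands with an involution, already within finitely generated varieties. We construct a 761-element involution band with no finite identity basis. We also construct a finite involution band whose variety has continuum many subvarieties and whose subvariety lattice contains every finite lattice.

## 1. Introduction

A *band* is a semigroup satisfying $x^2\approx x$. An *involution band* is a band with a unary operation satisfying $x^{**}\approx x$ and $(xy)^*\approx y^*x^*$.

Biryukov, Fennemore and Gerhard [2, 7, 8] proved that every variety of bands is finitely based, and that the lattice of band varieties is countable and distributive. We settle the corresponding finite basis and cardinality problems for involution bands.

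**Previous results.** Adair [1] classified the countably many varieties of involution bands satisfying $xx^*x\approx x$ and gave finite bases for them. Dolinka described a larger part of the lattice [4] and all varieties of normal bands with involution [5]; see also the survey [3]. In another enriched signature, Wang and Wang [18] recently proved that every variety of multiplicatively idempotent semirings is finitely based.

Negative results are known for involution semigroups that are not bands. Jackson and Volkov [11] and Lee [13] found nonfinitely based finite involution semigroups with finitely based semigroup reducts. Lee [14] found an uncountable chain of varieties of involution semigroups with a common finitely generated reduct variety. To our knowledge, it has remained open whether any involution band, finite or infinite, is nonfinitely based, and whether there are uncountably many varieties of involution bands.

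**New results.**

**Theorem A.** *There is an explicit involution band with 761 elements that has no finite identity basis.*

**Theorem B.** *Every finite involution band embeds in a nonfinitely based finite involution band, and also in a finitely based one that is finite.*

**Theorem C.** *There is a finitely based variety $\mathcal H$, generated by a finite involution band, with the following properties.*

1. *Every finite lattice embeds in the subvariety lattice of $\mathcal H$.*
2. *There is an infinite set of identities that is independent modulo $\mathcal H$. Its subsets define $2^{\aleph_0}$ subvarieties, some with undecidable equational theory.*

*All subvarieties used in (1) and (2) satisfy the same star-free identities as $\mathcal H$.*

The last sentence strengthens the phenomenon found in [14]: here the common reduct variety is generated by a finite band. We do not claim that 761 is minimal.

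**Method.** Our starting point is the analysis of De Morgan bisemilattices by Paoli, Szmuc, Borzi and Zirattu [15]. They use sums of algebras and their duals over involutive semilattices [6, 17], where a variable occurring with both polarities constrains the fibre in which a term is evaluated. Their generator is a sum of four fibres: a twisted square, an algebra, its dual, and a point.

We use a sum of the same shape, but take the twisted square of a *proper subband*. Variables occurring with both polarities are then effectively confined to that subband. This restricts the substitutions available in deductions, and that restriction drives all three theorems.

Our word invariants are variants of those of Green–Rees [10] and Gerhard–Petrich [9], and resemble the condensed rankers of [12]. We use three published results.

- Every variety of bands is finitely based [2, 7, 8].
- Finitely generated bands are finite. Two words are equal in the free band if they have the same letters, their longest prefixes omitting one letter are equal in the free band (or both empty), and the same holds for suffixes [10].
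- Every finite lattice embeds in the partition lattice $\Pi_m$ of some finite set $\{1,\dots,m\}$ [16].

## 2. Addresses and tags

Let $X$ be a countably infinite set of variables, and let $A=X\cup\{x^*:x\in X\}$ be the set of *letters*. The free involution semigroup is $A^+$, with $(a_1\cdots a_n)^*=a_n^*\cdots a_1^*$. A *morphism* is a semigroup endomorphism of $A^+$. A *substitution* is a morphism commuting with $*$. Equational theories are the congruences on $A^+$ that are closed under $*$ and substitutions.

The *content* $c(w)$ is the set of letters of $w$, where $x$ and $x^*$ count as different letters. A letter $x\in c(w)$ is *bipolar in $w$* if $x^*\in c(w)$, and *unipolar* otherwise. The *left order* of $w$ lists its letters in order of first appearance when $w$ is read from the left. The *right order* is defined by reading from the right.

For $a\in c(w)$, the *left cut* of $w$ at $a$ is the prefix preceding the first $a$. The *right cut* is the suffix following the last $a$. Either may be empty.

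Consider a sequence of letters $\alpha=(a_1,\dots,a_k)$ together with an initial direction, left or right. Starting in that direction, cut $w$ at $a_1$, cut the result at $a_2$ in the opposite direction, and continue, alternating directions. If all these cuts exist, $\alpha$ is a (left or right) *address* of $w$, and $w[\alpha]$ is the resulting factor. We write $\alpha_i$ for the initial segment of length $i$. The empty address gives $w[\alpha_0]=w$.

For $k\ge1$, the *tag* $w\langle\alpha\rangle$ is the letter of $w[\alpha]$ adjacent to the final cut. It is the last letter after a left cut and the first letter after a right cut. If $w[\alpha]$ is empty, so is the tag.

Write $u\sim_k v$ if $u$ and $v$ have the same addresses of length at most $k+1$. Equivalently, they have the same addresses of length at most $k$, and $c(u[\alpha])=c(v[\alpha])$ for each of them.

Two consecutive cuts in the same direction have the effect of the second alone. Hence a cut of $w[\beta]$ at $x$ is again of the form $w[\gamma]$. The address $\gamma$ arises either by appending $x$ to $\beta$ or by replacing the last letter of $\beta$ by $x$. We denote it by $\beta\circ x$, the direction of the cut being understood.

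**Lemma 1.** *If $u\sim_k v$ and $\beta$ is an address of length less than $k$, then $u[\beta]$ and $v[\beta]$ have the same left order and the same right order.*

*Proof.* The two orders of a word are determined by the contents of its cuts, and $|\beta\circ x|\le k$. ∎

Let $\varphi$ be a morphism and let $U=p\varphi(u)q$, with $p,q$ possibly empty. Each occurrence of a letter $x$ in $u$ gives a *block* $\varphi(x)$ of $U$. Let $\alpha=(a_1,\dots,a_k)$ and $\beta=(b_1,\dots,b_k)$ be addresses of $U$ and $u$ with the same initial direction.

We say that $\alpha$ *lies over* $\beta$ if, for each $i$, the occurrence of $a_i$ used to cut $U$ lies in the block of the occurrence of $b_i$ used to cut $u$. In that case
$$U[\alpha_i]=r_i\,\varphi(u[\beta_i])\,s_i,\qquad r_0=p,\quad s_0=q. \tag{1}$$
If the $i$th cut is a left cut, then $r_i=r_{i-1}$ and $s_i$ is a prefix of $\varphi(b_i)$. If it is a right cut, then $s_i=s_{i-1}$ and $r_i$ is a suffix of $\varphi(b_i)$.

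In this situation, let $h(x)$ be the first letter of $\varphi(x)$ if the final cut is a right cut, and the last letter of $\varphi(x)$ otherwise.

**Lemma 2.** *Let $k\ge1$ and $u\sim_k v$. Let $\varphi$ be a morphism, $U=p\varphi(u)q$ and $V=p\varphi(v)q$. Then $U\sim_k V$. If the tags of $U$ and $V$ differ at an address $\alpha$ of length $k$, then in both words $\alpha$ lies over one common address $\beta$ of $u$ and $v$, and*
$$U\langle\alpha\rangle=h(u\langle\beta\rangle),\qquad V\langle\alpha\rangle=h(v\langle\beta\rangle).$$

*Proof.* Let $\alpha$ be an address of $U$ of length at most $k$. We show by induction on $i$ that $\alpha_i$ is an address of $V$ and that one of the following holds.

(i) $U[\alpha_i]=V[\alpha_i]$.

(ii) $U[\alpha_i]=r\varphi(u[\beta])s$ and $V[\alpha_i]=r\varphi(v[\beta])s$, for some words $r,s$ and a common address $\beta$ with $|\beta|\le i$. The middle factors consist of the blocks of $u[\beta]$ and $v[\beta]$. If $|\beta|=i$, then $\alpha_i$ lies over $\beta$ in both words.

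Alternative (ii) holds for $i=0$, and (i) persists under further cuts. Assume (ii). By symmetry, suppose that the next cut is a left cut at $a$. Since $|\beta|\le i<k$, the words $u[\beta]$ and $v[\beta]$ have the same left order.

- If $a$ occurs in $r$, we obtain (i).
- If $a$ occurs in the middle factors but not in $r$, let $x$ be the first letter in the common left order whose image contains $a$. We obtain (ii) with $\beta\circ x$ in place of $\beta$, and the left cut of $\varphi(x)$ at $a$ in place of $s$.
- Otherwise we obtain (ii) by replacing $s$ with its left cut at $a$.

The new $\beta$ has length $i+1$ only if the old one had length $i$ and $x$ was appended in the second case. Then $\alpha_{i+1}$ lies over it. This completes the induction.

Both alternatives give equal contents. Interchanging $u$ and $v$, we conclude that $U\sim_k V$.

Now suppose that $|\alpha|=k$ and the tags differ. By symmetry, let the final cut be a right cut. Then (ii) holds, $r$ is empty, and $u[\beta]$ and $v[\beta]$ are nonempty with different first letters. Lemma 1 forces $|\beta|=k$, and the remaining assertions follow. ∎

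**Lemma 3.** *Let $\alpha$ be an address of $w$ of length $k\ge1$, and let $x\in c(w[\alpha])$. There is a word $w'\sim_k w$ whose tag at $\alpha$ is $x$, and whose tags at all other addresses of length $k$ are those of $w$.*

*Proof.* We use induction on $k$. By symmetry, let $\alpha=(a_1,\dots,a_k)$ be a left address. Let $y_1,\dots,y_n$ be the left order of $w$, let $p_j$ be the left cut at $y_j$, and let $a_1=y_m$.

If $k=1$, put $p'_m=p_mx$. Otherwise obtain $p'_m$ by applying the induction hypothesis to $p_m$, its right address $(a_2,\dots,a_k)$, and $x$. In both cases $p'_m\sim_{k-1}p_m$. Put $p'_j=p_j$ for $j\ne m$, and
$$w'=p'_1y_1\,p'_2y_2\cdots p'_ny_n\,w.$$
The right cuts of $w'$ are those of $w$. The left cut of $w'$ at $y_j$ ends in $p'_j$ and has the same content as $p'_j$. It therefore has the same last letter and the same right cuts as $p'_j$. Thus $w'$ has the required addresses and tags. ∎

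## 3. Equational theories defined by rules

For an address $\alpha$, obtain $\alpha^*$ by starring each letter and reversing the initial direction. Then $w^*[\alpha^*]=w[\alpha]^*$.

Fix $k\ge1$. A *rule of depth $k$* assigns an equivalence relation $E(w,\alpha)$ on $c(w[\alpha])$ to each word $w$ and each of its addresses $\alpha$ of length $k$, subject to three conditions.

- **(R1)** $E(w,\alpha)$ depends only on $\alpha$ and the $\sim_k$-class of $w$.
- **(R2)** Starring letters carries $E(w,\alpha)$ to $E(w^*,\alpha^*)$.
- **(R3)** If $\varphi$ is a *substitution*, $U=p\varphi(u)q$, and $\alpha$ lies over $\beta$, then $h$ maps $E(u,\beta)$ into $E(U,\alpha)$.

It suffices to define a rule and check (R1) and (R3) for left addresses. Condition (R2) then defines it for right addresses, where (R1) and (R3) follow by applying $*$.

Put $u\mathrel{\theta_E}v$ if $u\sim_k v$ and, at every address $\alpha$ of length $k$, the two tags are both empty or are related by $E(u,\alpha)$.

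**Proposition 4.** *Each $\theta_E$ is the equational theory of a variety of involution bands. Rules of depth $k$ form a lattice under pointwise meet and join, and $E\mapsto\theta_E$ is a lattice embedding.*

*Proof.* The relation $\theta_E$ is an equivalence by (R1), and it is closed under $*$ by (R2). Lemma 2 and (R3) show that it is closed under multiplication and substitutions. It contains $(x,x^2)$, because all cuts of these two words are empty.

Pointwise meets and joins preserve (R1)–(R3), and clearly $\theta_{E\wedge E'}=\theta_E\cap\theta_{E'}$.

Suppose that $u\mathrel{\theta_{E\vee E'}}v$. At each of the finitely many addresses of length $k$, nonempty tags are connected by a chain of $E$-steps and $E'$-steps. Lemma 3 realises these steps one at a time, without changing other tags. We arrive at a word $u'\sim_k v$ with the same tags as $v$, so $u'\mathrel{\theta_E}v$. Hence $\theta_{E\vee E'}\subseteq\theta_E\vee\theta_{E'}$. The reverse inclusion is clear.

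Finally, let $x,y\in c(w[\alpha])$. Lemma 3 gives two words in the $\sim_k$-class of $w$ with tags $x$ and $y$ at $\alpha$ and equal tags elsewhere. They are $\theta_E$-related exactly when $(x,y)\in E(w,\alpha)$. So $\theta_E$ determines $E$. ∎

Let $\mathcal N_k$ be the variety given by the rule that always takes the full relation. Its theory is $\sim_k$. Let $\mathcal H_k$ be given by the rule that always takes equality. Every rule of depth $k$ defines a variety between $\mathcal N_k$ and $\mathcal H_k$.

**Lemma 5.** *The varieties $\mathcal N_k$ and $\mathcal H_k$ are finitely based. An involution band with at most $k$ elements belongs to $\mathcal N_k$.*

*Proof.* By Lemma 2, both theories are closed under all morphisms. Renaming letters injectively by variables shows that each of their identities is a substitution instance of a star-free identity of the same theory. The star-free identities have a finite basis by the theorem for bands.

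Let $T$ have at most $k$ elements, let $u\sim_k v$, and fix an evaluation in $T$. Identify letters that have equal values. By Lemma 2 we obtain words $U\sim_k V$ in at most $k$ letters. The letters of an address are distinct, so $U$ and $V$ have the same addresses of every length.

Words with the same addresses have the same content and the same orders, and their corresponding cuts again have the same addresses. By induction on the size of the content, the Green–Rees criterion shows that they are equal in the free band. Thus $u$ and $v$ have the same value. ∎

## 4. Polarity and nonfinite bases

Let $\alpha=(a_1,\dots,a_k)$ be a left address of $w$, with $k\ge3$. The *markers* of $(w,\alpha)$ are the letters in
$$c(w[\alpha_2])\setminus c(w[\alpha_3]).$$
Call $\alpha$ *shielded* if $a_1$ and all markers are bipolar in $w$.

The *trace* $\tau(w,\alpha)$ is the following word. Go through the last occurrences of the markers in $w[\alpha_2]$, from left to right. For each, record the next letter of $w[\alpha_2]$, provided that it exists and is unipolar in $w$.

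The letter following the last $y$ in $w[\alpha_2]$ is the first letter of $w[(a_1,y)]$. So, by Lemma 1, the markers, shieldedness and the trace depend only on $\alpha$ and the $\sim_3$-class of $w$.

**Lemma 6.** *Let $U=p\varphi(u)q$ for a morphism $\varphi$, and let the left address $\alpha$ lie over $\beta=(b_1,\dots,b_k)$, where $k\ge3$.*

1. *Every occurrence in $U[\alpha_2]$ of a marker of $(U,\alpha)$ lies in a block of $b_1$ or in a block of a marker of $(u,\beta)$.*
2. *Suppose that $\varphi$ is a substitution and $\beta$ is shielded. Then $\alpha$ is shielded, and $\tau(U,\alpha)$ is a subsequence of $f(\tau(u,\beta))$, where $f$ replaces each letter $x$ by the first letter of $\varphi(x)$.*

*Proof.* By equation (1),
$$U[\alpha_2]=r\varphi(u[\beta_2])s,\qquad U[\alpha_3]=r\varphi(u[\beta_3])s',$$
where $s$ is a prefix of $\varphi(b_1)$. A marker of $(U,\alpha)$ occurs neither in $r$ nor in the image of a letter of $u[\beta_3]$. This proves part 1.

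Under a substitution, all letters in the image of a bipolar letter of $u$ are bipolar in $U$. Hence $\alpha$ is shielded, and all letters of $s$ are bipolar.

Suppose that the last occurrence of a marker $y$ in $U[\alpha_2]$ is followed there by a unipolar letter $t$. Neither occurrence lies in $s$. By part 1, this $y$ lies in the block of a marker $x$ of $(u,\beta)$. That block contains only bipolar letters, so $y$ is at its end. Therefore $t=f(x')$, where $x'$ is the next letter of $u[\beta_2]$, and $x'$ is unipolar in $u$.

The occurrence of $x$ in question is the last one in $u[\beta_2]$, since otherwise $y$ would occur again. Thus $x'$ is recorded in $\tau(u,\beta)$. The assignment $y\mapsto x$ is injective and preserves the order of last occurrences, which proves part 2. ∎

**Lemma 7.** *For all $k\ge3$ and $m\ge2$, some word $w$ has a shielded left address $\alpha$ of length $k$ such that $\tau(w,\alpha)=w[\alpha]=t_1\cdots t_m$, with the $t_i$ distinct.*

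*Proof.* Take pairwise distinct variables $a_i,t_j,y_j$. Put $g_k=t_1\cdots t_m$. For $i=k,k-1,\dots,4$, put $g_{i-1}=g_ia_i$ if $i$ is odd, and $g_{i-1}=a_ig_i$ if $i$ is even. Let
$$w=a_2\,g_3\,a_3\,y_1t_1\cdots y_mt_m\,a_1\;a_1^*a_3^*y_1^*\cdots y_m^*$$
and $\alpha=(a_1,\dots,a_k)$. Then $w[\alpha_i]=g_i$ for $i\ge3$. The markers are $a_3,y_1,\dots,y_m$, and the trace is $t_1\cdots t_m$. ∎

Fix $k\ge3$. For $n\in\{1,2,\dots,\infty\}$ and a left address $\alpha$ of length $k$, define
$$E_n(w,\alpha)=\begin{cases}\text{the full relation}&\text{if $\alpha$ is shielded and }|\tau(w,\alpha)|\le n,\\ \text{equality}&\text{otherwise.}\end{cases}$$
These are rules by Lemma 6. Let $\mathcal V_k$ be the variety defined by $E_\infty$.

**Proposition 8.** *For $k\ge3$, the variety $\mathcal V_k$ is not finitely based. Each of $\mathcal N_k$, $\mathcal V_k$ and $\mathcal H_k$ is generated by a finite involution band.*

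*Proof.* Lemma 7 and Proposition 4 give $\theta_{E_1}\subsetneq\theta_{E_2}\subsetneq\cdots$. Since a word has finitely many addresses, the union of this chain is $\theta_{E_\infty}$. A finite basis of $\theta_{E_\infty}$ would lie in one $\theta_{E_n}$, which is impossible.

Let $\theta$ be the theory of one of the three varieties, and let $(u,v)\notin\theta$. After starring both words if necessary, this is witnessed by one of the following:

- an address of length at most $k+1$ belonging to just one of the words;
- a left address of length $k$ and its two unrelated tags. For $\mathcal V_k$ the address is unshielded, and we also include a unipolar marker if there is one.

Choose a set $Y$ of at most $k+3$ variables such that every witnessing letter is a member of $Y$ or the star of one. Let the substitution $\varphi$ fix $Y$ and send all other variables to a single variable outside $Y$.

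Then $\varphi$ maps letters to letters, and each witnessing letter and its star are their own only preimages. So cuts at witnessing letters commute with $\varphi$, and the positions and polarities of these letters are unchanged. Hence $(\varphi(u),\varphi(v))\notin\theta$.

The variety is therefore generated by its free algebra of rank $k+4$. As a band, this algebra has $2(k+4)$ generators, so it is finite. ∎

**Proof of Theorem B.** Let $T$ be a finite involution band, and let $k\ge\max(3,|T|)$. By Lemma 5, $T\in\mathcal N_k\subseteq\mathcal V_k$. Let $F$ be a finite generator of either of these two varieties. Then $T\times F$ generates the same variety as $F$. For any $g\in F$, the map $t\mapsto(t,gg^*)$ embeds $T$ in $T\times F$. Now apply Lemma 5 and Proposition 8. ∎

## 5. An explicit example

### The sum

Let $I=\{1,e,e^*,0\}$ be the involutive semilattice with identity $1$, zero $0$, and $ee^*=0$. Given a band $B$ with a subband $C$, let $S(B,C)$ be the disjoint union of the fibres
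$$S_1=C\times C^{\mathrm{op}},\qquad S_e=B,\qquad S_{e^*}=B^{\mathrm{op}},\qquad S_0=\{0\}.$$
The transition maps $S_1\to S_e$ and $S_1\to S_{e^*}$ are the first and second projections. Every fibre maps onto $S_0$. To multiply elements of $S_i$ and $S_j$, map both to $S_{ij}$ and multiply there. This is a Płonka sum of bands, and hence a band.

The involution swaps the coordinates in $S_1$, interchanges the two copies of each element of $B$, and fixes $0$.

Say that the *pair* $(B,C)$ satisfies $u\approx v$ if $c(u)=c(v)$ and the two words have equal values under every map $\psi:c(u)\to B$ that sends bipolar letters into $C$. The values $\psi(x)$ and $\psi(x^*)$ are chosen independently.

**Lemma 9.** *$S(B,C)$ satisfies $u\approx v$ if and only if the pair $(B,C)$ satisfies both $u\approx v$ and $u^*\approx v^*$.*

*Proof.* Let $\rho:S_1\cup S_e\to B$ be the first projection on $S_1$ and the identity on $S_e$. It is a semigroup homomorphism.

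Suppose that $S(B,C)$ satisfies $u\approx v$. So does its quotient $I$. Sending one letter to $e$, its star to $e^*$, and all other letters to $1$ shows that $c(u)=c(v)$.

Given $\psi$, evaluate each bipolar letter $x$ as $(\psi(x),\psi(x^*))\in S_1$, and each unipolar letter $x$ as $\psi(x)\in S_e$. This is consistent with the involution. Applying $\rho$ gives $\psi(u)=\psi(v)$. The same argument applies to $u^*\approx v^*$.

Conversely, let $\xi$ be an evaluation in $S(B,C)$. Since $c(u)=c(v)$, the elements $\xi(u)$ and $\xi(v)$ lie in the same fibre. If it is $S_1$ or $S_e$, then all letters of $u$ take values in $S_1\cup S_e$, and bipolar letters take values in $S_1$. The hypothesis, with $\psi=\rho\xi$, gives $\rho\xi(u)=\rho\xi(v)$. Similarly, if the fibre is $S_1$ or $S_{e^*}$, then $\rho\xi(u^*)=\rho\xi(v^*)$. In each of the four fibres it follows that $\xi(u)=\xi(v)$. ∎

### The fibres

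We use a standard construction. If a band $T$ acts on the left on a set $\Omega$, then $T\sqcup\Omega$ is a band in which $t\omega$ is given by the action and the elements of $\Omega$ are left zeros. Dually, a right action adjoins right zeros. We write $T^1$ for $T$ with a new identity adjoined.

Let the right-zero band $\{\mathsf x,\mathsf y\}$ act on $\Omega=\{\mathsf o,\mathsf d,\mathsf{xd},\mathsf{yd}\}$ as follows: each $s$ sends $\mathsf d$ to $s\mathsf d$ and fixes the other three points. This gives a six-element band $D_0$. Put
$$D=(D_0\times\{0\})\cup(\Omega\times\{1\})\ \le\ D_0\times(\{0,1\},\max).$$
Identify $D_0$ with $D_0\times\{0\}$, and write $\mathsf z=(\mathsf d,1)$. Then $D=D_0\cup\{\mathsf z,\mathsf{xz},\mathsf{yz},\mathsf{oz}\}$ has 10 elements. Now extend twice.

- $D'=D\sqcup\{\mathsf bt:t\in D^1\}$. The new elements are right zeros, and $(\mathsf bt)s=\mathsf b(ts)$ for $s\in D$. Thus $|D'|=21$.
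- $D''=D'\sqcup\{t\mathsf a:t\in (D')^1\}$. The new elements are left zeros, and $s(t\mathsf a)=(st)\mathsf a$ for $s\in D'$. Thus $|D''|=43$.

The elements $\mathsf{bxda}$ and $\mathsf{byda}$ are left zeros, and both are fixed by left multiplication by $D'$. Identifying just these two elements is therefore a congruence. Let $B$ be the quotient. It has 42 elements and is generated by $Z=\{\mathsf x,\mathsf y,\mathsf o,\mathsf d,\mathsf z,\mathsf b,\mathsf a\}$.

Let $C$ be the subband generated by $Z\setminus\{\mathsf z\}$. It results from the same construction applied to $D_0$, so $|C|=6+7+14-1=26$. Hence $S=S(B,C)$ has
$$26^2+2\cdot42+1=761$$
elements. When forming words, we regard $Z$ as a set of variables.

**Lemma 10.** *Let $U\sim_3V$ be words over $Z$ with different values in $B$. Then their tags differ at some left address $\alpha$ of length 3 for which $\mathsf z$ is a marker.*

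*Proof.* Take the left cuts at $\mathsf a$, if $\mathsf a$ occurs. Then take the right cuts at $\mathsf b$, if $\mathsf b$ occurs in what remains. We obtain $U[\gamma]$ and $V[\gamma]$ for a common address $\gamma$ of length at most 2. The value of each word in $B$ is determined by $\gamma$ and the value of its remaining factor in $D^1$. So the two factors have different values in $D^1$.

A nonempty word over $\{\mathsf x,\mathsf y\}$ evaluates to its last letter. For any other nonempty word over $\{\mathsf x,\mathsf y,\mathsf o,\mathsf d,\mathsf z\}$, the value in $D$ is determined by three things:

- whether $\mathsf z$ occurs;
- the first letter $t$ that belongs to $\{\mathsf o,\mathsf d,\mathsf z\}$;
- when $t\ne\mathsf o$, the letter immediately preceding that occurrence, if there is one.

By Lemma 1, our two factors can differ only in the third item. Thus $t\in\{\mathsf d,\mathsf z\}$, and their left cuts at $t$ end in different letters. By Lemma 1 again, $\alpha=\gamma\circ t$ has length 3. It is therefore the left address $(\mathsf a,\mathsf b,t)$.

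If $\mathsf z$ did not occur in $U[\alpha_2]$, the two values would be $\mathsf{bxda}$ and $\mathsf{byda}$, which are equal in $B$. So $\mathsf z$ occurs in $U[\alpha_2]$. By the choice of $t$, it does not occur in $U[\alpha_3]$. ∎

Theorem A follows from Proposition 8 and the next result, which describes all identities of $S$.

**Proposition 11.** *$S$ generates $\mathcal V_3$.*

*Proof.* Suppose that $\mathcal V_3$ satisfies $u\approx v$. Let $\psi:c(u)\to B$ send bipolar letters into $C$. Represent $\psi$ by a morphism $\varphi$ into $Z^+$ such that the images of bipolar letters avoid $\mathsf z$. By Lemma 2, $\varphi(u)\sim_3\varphi(v)$.

If $\psi(u)\ne\psi(v)$, take $\alpha$ as in Lemma 10. By Lemma 2, it lies over an address $\beta$ at which the tags of $u$ and $v$ differ. Hence $\beta$ is shielded. By Lemma 6(1), $\mathsf z$ occurs in the image of a bipolar letter, a contradiction. The same argument applies to $u^*\approx v^*$. By Lemma 9, $S$ satisfies $u\approx v$.

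Conversely, suppose that $S$ satisfies $u\approx v$, so that the pair $(B,C)$ does too. We show by induction on $j\le4$ that every left address $(a_1,\dots,a_j)$ of $u$ is an address of $v$. For $j=1$, use $c(u)=c(v)$.

Let $j>1$, and suppose that $(a_1,\dots,a_{j-1})$ is an address of $v$ but $(a_1,\dots,a_j)$ is not. Assign values as in the table, sending all other letters to $\mathsf x$.

| $j$ | Values of $a_1,\dots,a_j$ | Value of $u$ | Value of $v$ |
|---|---|---|---|
| 2 | $\mathsf a,\mathsf b$ | $\mathsf{ba}$ or $\mathsf{bxa}$ | $\mathsf a$ or $\mathsf{xa}$ |
| 3 | $\mathsf a,\mathsf b,\mathsf o$ | $\mathsf{boa}$ | $\mathsf{ba}$ or $\mathsf{bxa}$ |
| 4 | $\mathsf a,\mathsf b,\mathsf d,\mathsf o$ | $\mathsf{boa}$ | $\mathsf{bda}$ or $\mathsf{bxda}$ |

All assigned values lie in $C$, so each row gives a contradiction. Interchanging the words, and applying the argument to their stars, gives $u\sim_3v$.

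Finally, suppose that the tags differ at an unshielded left address $\alpha=(a_1,a_2,a_3)$. Send $a_1,a_2,a_3$ to $\mathsf a,\mathsf b,\mathsf d$, send $v\langle\alpha\rangle$ to $\mathsf y$, and send all other letters to $\mathsf x$. Then make one change. If $a_1$ is unipolar, send it to $\mathsf{za}$. Otherwise choose a unipolar marker and send it to $\mathsf z$.

Bipolar letters still take values in $C$. But $u$ and $v$ evaluate to the distinct elements $\mathsf{bxza}$ and $\mathsf{byza}$, a contradiction. Right addresses are handled by starring. Hence $u\mathrel{\theta_{E_\infty}}v$. ∎

## 6. Proof of Theorem C

Put $\mathcal H=\mathcal H_4$. It is finitely based by Lemma 5 and has a finite generator by Proposition 8.

### 6.1. Every finite lattice embeds

Fix $m\ge2$. Call a left address $\alpha$ of $w$ of length 4 *small* if it is shielded, $|\tau(w,\alpha)|\le m$, and every letter of $\tau(w,\alpha)$ occurs in $w[\alpha]$. For $\pi\in\Pi_m$, define $E_\pi(w,\alpha)$ as follows.

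- If $\alpha$ is not small, take equality.
- If $\alpha$ is small and its trace has fewer than $m$ distinct letters, take the full relation.
- If $\alpha$ is small and its trace is $t_1\cdots t_m$ with distinct letters, relate $t_i$ to $t_j$ exactly when $i\mathrel\pi j$. All other classes are singletons.

Condition (R1) is clear. To check (R3), let $\alpha$ lie over $\beta$. We may assume that $\beta$ is small, since otherwise $E_\pi(u,\beta)$ is equality. By Lemma 6 and equation (1), $\alpha$ is small too.

If the trace of $\alpha$ has fewer than $m$ distinct letters, there is nothing to prove. Otherwise Lemma 6 forces both traces to consist of $m$ distinct letters, with $\tau(U,\alpha)=f(\tau(u,\beta))$. The fourth cut is a right cut, so $h=f$, and (R3) holds.

At each pair $(w,\alpha)$, the map $\pi\mapsto E_\pi(w,\alpha)$ is either constant or a lattice embedding. By Lemma 7, the second case occurs. Proposition 4 therefore embeds the dual of $\Pi_m$ in the subvariety lattice of $\mathcal H$. Applying the Pudlák–Tůma theorem [16] to the dual of a given finite lattice proves part (1).

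### 6.2. An infinite independent system

The permutations below are modelled on the oscillation antichains familiar from the theory of permutation patterns.

For $n\ge2$, put $\ell_n=3n+6$. Let $\sigma_n$ be the permutation of $\{1,\dots,\ell_n+2\}$ whose nontrivial cycles are the disjoint transpositions
$$(1,7),\qquad(3j,3j+4)\ \ (2\le j<n),\qquad(3n,3n+6),\qquad(\ell_n+1,\ell_n+2).$$
It maps $\{1,\dots,\ell_n\}$ to itself and preserves parity there.

**Lemma 12.** *Let $m,n\ge2$. Suppose that $M:\{1,\dots,\ell_n\}\to\{1,\dots,\ell_m+2\}$ is strictly increasing and satisfies $M(\sigma_n(i))\le\sigma_m(M(i))$ for all $i$. Then $m=n$.*

*Proof.* If $i<\sigma_n(i)$, then
$$\sigma_n(i)-i\le M(\sigma_n(i))-M(i)\le\sigma_m(M(i))-M(i).$$
Only $j=1$ and $j=3m$ satisfy $\sigma_m(j)-j\ge6$. Hence $M(1)=1$ and $M(3n)=3m$. In particular, $n\le m$.

Now $M(7)\le\sigma_m(1)=7$, so $M(6)=6$. If $2\le j<n$ and $M(3j)=3j$, then $M(3j+4)\le\sigma_m(3j)=3j+4$, so $M(3j+3)=3j+3$. By induction $M(3n)=3n$, and thus $m=n$. ∎

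Take distinct variables $a,b,y_1,y_2,\dots$. Let $g_n=y_1y_3\cdots$ be the product of the $y_i$ with odd $i\le\ell_n$. Writing $\ell=\ell_n$ and $\sigma=\sigma_n$, put
$$z_n=y_1y_2\cdots y_\ell\;y_{\ell+1}\,g_n\,y_{\ell+2}\;y_{\sigma(\ell)}\cdots y_{\sigma(2)}y_{\sigma(1)},$$
$$u_n=b\,z_n\,a\;a^*b^*y_{\ell+1}^*y_{\ell+2}^*\prod_{i\le\ell,\ i\text{ even}}y_i^*.$$
Let $\alpha^n$ be the left address $(a,b,y_{\ell+2},y_{\ell+1})$. The following facts are immediate.

- $u_n[\alpha^n_2]=z_n$ and $u_n[\alpha^n]=g_n$.
- The unipolar letters of $u_n$ are exactly the letters of $g_n$.
- The left order of $z_n$ is $y_1,\dots,y_{\ell+2}$, and its right order is $y_{\sigma(1)},\dots,y_{\sigma(\ell+2)}$.

Use Lemma 3 to construct $v_n\sim_4u_n$ by changing the tag at $\alpha^n$ from $y_1$ to $y_3$, leaving all other tags at addresses of length 4 unchanged.

**Proposition 13.** *The identity $u_n\approx v_n$ does not follow from the identities of $\mathcal H$ together with all $u_m\approx v_m$ for $m\ne n$.*

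*Proof.* Suppose that it does. Then there is a chain of words from $u_n$ to $v_n$ with steps of two kinds. A step is either an identity of $\mathcal H$, or it interchanges $p\varphi(u)q$ and $p\varphi(v)q$. In the second case $\varphi$ is a substitution, and $(u,v)$ is $(u_m,v_m)$ or $(u_m^*,v_m^*)$ with $m\ne n$.

By Lemma 2, all words in the chain are $\sim_4$-equivalent. Some step changes the tag at $\alpha^n$. It cannot be an identity of $\mathcal H$. By Lemma 2, it cannot come from $(u_m^*,v_m^*)$, whose tags differ only at a right address. So, for some $m\ne n$, there is a word
$$U=p\varphi(u_m)q\sim_4u_n$$
in which $\alpha^n$ lies over $\alpha^m$.

By equation (1), $U[\alpha^n_2]=r\varphi(z_m)s$, where $r$ and $s$ are factors of $\varphi(b)$ and $\varphi(a)$. All their letters are bipolar in $U$. By Lemma 1, $U[\alpha^n_2]$ has the same left and right orders as $z_n$. It therefore begins with $y_1$ and ends with $y_7$, both of which are unipolar in $U$. Hence $r$ and $s$ are empty, and $\varphi(z_m)$ has the same two orders as $z_n$.

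For $i\le\ell_n$, define the nonempty set
$$J_i=\{j\le\ell_m+2:\ y_i\text{ occurs in }\varphi(y_j)\}.$$
If $i$ is odd, then $y_i$ is unipolar in $U$, so $y_j\in c(g_m)$ for every $j\in J_i$. If $i$ is even, then $y_i\notin c(g_n)=c(U[\alpha^n])$. Since $\varphi(g_m)$ is a factor of $U[\alpha^n]$, we then have $y_j\notin c(g_m)$ for every $j\in J_i$. Consequently,
$$J_i\cap J_{i'}=\varnothing\quad\text{whenever $i$ and $i'$ have opposite parity.}\tag{2}$$

For $i\le\ell_n$, put
$$F(i)=\min J_i,\qquad G(i)=\min\sigma_m(J_{\sigma_n(i)}).$$
The first $y_i$ in $\varphi(z_m)$ lies in the first block of $y_{F(i)}$. Comparing left orders shows that $F$ is weakly increasing. Likewise, the last $y_{\sigma_n(i)}$ lies in the last block of the letter in position $G(i)$ of the right order of $z_m$. So $G$ is weakly increasing. By (2), and because $\sigma_n$ preserves parity, both functions are strictly increasing.

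We have $F(i)\in J_i$ and $\sigma_m(G(i))\in J_{\sigma_n(i)}$. Hence
$$G(\sigma_n(i))\le\sigma_m(F(i)),\qquad F(\sigma_n(i))\le\sigma_m(G(i)).$$
The function $M=\min(F,G)$ is therefore strictly increasing and satisfies $M(\sigma_n(i))\le\sigma_m(M(i))$. Lemma 12 gives $m=n$, a contradiction. ∎

For $K\subseteq\{2,3,\dots\}$, let $\mathcal W_K$ be the subvariety of $\mathcal H$ defined by $\{u_n\approx v_n:n\in K\}$. By Proposition 13,
$$\mathcal W_K\models u_n\approx v_n\quad\Longleftrightarrow\quad n\in K.$$
These are $2^{\aleph_0}$ distinct varieties. The words $u_n$ and $v_n$ are computable from $n$, so the equational theory of $\mathcal W_K$ is undecidable whenever $K$ is not recursive. This proves part (2).

### 6.3. Star-free identities

A star-free word has no bipolar letters, and hence no shielded addresses. The same is true of its star. So each theory $\theta_{E_\pi}$ agrees with that of $\mathcal H$ on star-free words.

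Deductions in $\mathcal W_K$ preserve content, and every substitution instance of $u_m$, $v_m$ or their stars contains a bipolar letter. A deduction starting at a star-free word can therefore use only identities of $\mathcal H$. This completes the proof of Theorem C. ∎
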